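\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RP}{\ensuremath{\mathsf{RP}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\SP}{\ensuremath{\mathsf{\#P}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\sdp}{\operatorname{sdp}}
\newcommand{\Inf}{\mathcal{I}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\avg}{\frac{1}{|\Lambda|}\sum_{\ell\in\Lambda}}

\newtheorem{defi}{Definition}[section]
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{rem}[defi]{Remark}
\newtheorem{prop}[defi]{Proposition}
\numberwithin{equation}{section}

\begin{document}

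\title{On the Approximability of Partition Functions\\ and of the Interlace Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that, on the exponential scale, counting reduces to
  optimization. For an arbitrary model with $n$ discrete variables, we
  glue a constant number of copies together at random and add random
  external fields. The expected optimum per copy equals the logarithm
  of the partition function up to an error of $\delta n$. The number
  of copies depends only on $\delta$ and on the size of the domain.

  Together with the recent proof of the Unique Games Conjecture, this
  yields \emph{exact} approximation thresholds. For $1\le x<y$, the
  interlace polynomial $q(G;x,y)$ of an $n$-vertex graph can be
  approximated within a factor $c^n$ in randomized polynomial time if
  $c^4>1+\frac{(y-x)^2}{x^2(y-1)}$, and it cannot if the inequality is
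  reversed, unless $\RP=\NP$. For counting independent sets, the
  threshold is $2^{n/4}$. For every finite family of soft constraints,
  with external fields allowed, we prove unconditionally that the
  logarithm of the partition function is exactly as approximable as
  the optimum. Its threshold is therefore half the integrality gap of
  the basic semidefinite program.
\end{abstract}

\section{Introduction}

The interlace polynomial grew out of the enumeration of Euler circuits
\cite{ABS04a}. Its two-variable form $q(G;x,y)$ \cite{ABS04b}
contains the vertex-nullity polynomial $q(G;2,y)$, the vertex-rank
polynomial $q(G;x,2)$ and the independent set polynomial
$I(G;\lambda)=q(G;1,1+\lambda)$. For $x,y\ge1$ it is a
\emph{partition function}, that is, a sum
$Z=\sum_\sigma e^{F(\sigma)}$ over all assignments to $n$ discrete
variables.

The complexity theory of such sums has mostly asked qualitative
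questions: is a given point \SP-hard, and does it have an
approximation scheme? For optimization problems much more is known. The best
approximation guarantee can be determined exactly for whole families
of problems, and a single algorithm attains it \cite{KR08,Rag08}. The
lower bounds of that theory carry over to partition functions easily,
by lowering the temperature. The algorithms do not, because $\ln Z$
contains an entropy term of order $n$ which an optimization algorithm
does not see. We show that this term can be converted into an
optimization problem of the same kind as the original one.

\subsection{Previous work}

Following the classification of the Tutte plane \cite{JVW90}, Bl\"aser
and Hoffmann \cite{BH08} proved that $q$ is \SP-hard at almost every
point. Whistler \cite{Whi26} added the line $y=1$. Bl\"aser and
Hoffmann also took up approximation, in analogy with the work of
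Goldberg and Jerrum \cite{GJ08} on the Tutte polynomial. On the line
$x=1$ they ruled out the factor $2^{n^{1-\eps}}$. For independent sets
in graphs of bounded degree, there is an approximation scheme below
the uniqueness threshold \cite{Wei06} and none above it \cite{Sly10},
where even a factor $c^n$ is hard for some $c>1$ \cite{SS14}; see also
\cite{Nar26}. These results do not determine the best base $c$.

Stockmeyer's reduction from counting to decision \cite{Sto85} and its
weighted version \cite{EGSS13} add parity constraints, which destroy
the structure that optimization algorithms rely on. Barvinok and
Samorodnitsky \cite{BS07} add only random external fields, as does the
perturb-and-MAP method \cite{PY11,HJ12}. This preserves the structure,
but the resulting upper bound on $\ln Z$ is in general off by
$\Theta(n)$. Hazan, Maji and Jaakkola \cite{HMJ13} obtain lower bounds
by replicating variables. Hazan and Jaakkola \cite{HJ12} give an exact
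formula, but it alternates $n$ times between expectation and
maximization.

The work closest to ours is that of Liu and Yin \cite{LY26}. For
\emph{supermodular} $F$ they turn the exact formula into a concave
program and solve it over functions of low degree. This approximates
$\ln Z$ within $\delta n$ in polynomial time, and it gives their
$\exp(\tilde O(n^{1/3}))$ time algorithm for independent sets in
bipartite graphs. Their program is concave only if $F$ is
supermodular.

\subsection{Our results}

We introduce a transformation, \emph{random gluing}, which takes a
constant number of copies of $F$, identifies some of their variables,
and adds external fields. Our main result, Theorem~\ref{thm:glue},
states that the expected maximum of the glued function lies between
$\ln Z$ and $\ln Z+\delta n$. Nothing is assumed about $F$: neither
convexity, nor locality, nor boundedness.

We draw two consequences. First, we determine the best possible
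approximation factor for the interlace polynomial at all points with
$1\le x<y$ (Theorem~\ref{thm:q}). It is $\rho(x,y)^{n/4}$, where
\begin{equation}
\label{eq:rho}
\rho(x,y)=1+\frac{(y-x)^2}{x^2(y-1)}.
\end{equation}
In particular, it is $(1+\lambda)^{n/4}$ for the independent set
polynomial. We obtain the corresponding factor for hypergraphs as well
(Theorem~\ref{thm:I}).

Second, we treat all spin systems with finitely many types of soft
constraints and arbitrary external fields. We prove that $\ln Z$ and
$\max F$ have the same approximability (Theorem~\ref{thm:equiv}). It
follows that Raghavendra's optimal algorithm for constraint
satisfaction \cite{Rag08}, applied to glued instances, is an optimal
algorithm for the partition function (Theorem~\ref{thm:sdp}).

Theorems~\ref{thm:glue} and~\ref{thm:equiv} and all our algorithms are
unconditional. The lower bounds use the Unique Games Conjecture, which
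is proved in the recent preprint \cite{Ope26}. Our constants are large:
the number of copies is doubly exponential in $\delta^{-1}\ln\delta^{-1}$.
So we do not improve the running time of \cite{LY26} in the
supermodular case.

\section{Preliminaries}

\subsection{Interlace Polynomials}

Graphs may have loops but no parallel edges. Let $M$ be the adjacency
matrix over $\F_2$ of $G=(V,E)$, and let $M[A',A]$ be its submatrix
with rows $A'$ and columns $A$. Put $\nul(A)=|A|-\rk M[A,A]$.

\begin{defi}[\cite{ABS04b}]
  The interlace polynomial of $G$ is
  \[ q(G;x,y)=\sum_{A\subseteq V}(x-1)^{\rk M[A,A]}(y-1)^{\nul(A)}. \]
\end{defi}

For $1<x<y$ we always write $w=x-1>0$ and $t=\frac{y-1}{x-1}>1$. Then
\begin{equation}
\label{eq:wt}
q(G;x,y)=\sum_{A\subseteq V}w^{|A|}t^{\nul(A)},\qquad
\rho(x,y)=\frac{(1+wt)(1+w/t)}{(1+w)^2}.
\end{equation}
A \emph{$k$-hypergraph} has nonempty edges of size at most $k$. A
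vertex set is independent if it contains no edge. We let $\alpha(H)$
be the largest size of an independent set of $H$, and
$I(H;\lambda)=\sum_{A\text{ independent}}\lambda^{|A|}$. Graphs are the
case $k=2$, and $q(G;1,y)=I(G;y-1)$.

\subsection{Approximating Partition Functions}

Let $V=\{1,\dots,n\}$, and let $D$ be a set of $d\ge2$ values. A
\emph{model} is a function $F:D^V\to\R\cup\{-\infty\}$ which is not
identically $-\infty$. Its partition function is
$Z(F)=\sum_\sigma e^{F(\sigma)}$, and its Gibbs distribution is
$\mu_F=e^F/Z(F)$. If $D=\{0,1\}$, we identify assignments with subsets
of $V$.

\begin{defi}
  A \emph{$c^n$-approximation} for a positive quantity $Z$ is a
  randomized polynomial time algorithm which, on inputs with $n$
  variables (vertices), returns a number in $[c^{-n}Z,c^nZ]$ with
  probability at least $3/4$. We call $c^*$ the \emph{approximation
    threshold} of $Z$ if there is a $c^n$-approximation for every
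  $c>c^*$ and, unless $\RP=\NP$, for no $c<c^*$.
\end{defi}

\subsection{Gumbel Variables and Information}

A \emph{Gumbel variable} $\gamma$ has distribution function
$s\mapsto\exp(-e^{-s-\kappa})$, where $\kappa$ is Euler's constant.
Its mean is $0$. A \emph{Gumbel vector} is a family
$(\gamma(c))_{c\in D}$ of independent Gumbel variables. We write
$s_+=\max(s,0)$.

\begin{lem}
\label{lem:gumbel}
\begin{enumerate}
\item If $h:D\to\R\cup\{-\infty\}$ is not identically $-\infty$, then
  $\max_c(h(c)+\gamma(c))-\ln\sum_ce^{h(c)}$ is a Gumbel variable.
\item $\E(h+\gamma(1)-\gamma(0))_+=\ln(1+e^h)$ for $h\in\R$.
\item A Gumbel variable satisfies $\E e^{s\gamma}\le e^{2s^2}$ for
  $0\le s\le1/2$.
\end{enumerate}
\end{lem}
\begin{proof}
  For (1), multiply the distribution functions. Part (2) follows from
  (1). Finally, $\ln\E e^{s\gamma}=\ln\Gamma(1-s)-\kappa s
  =\sum_{j\ge2}\zeta(j)s^j/j\le\zeta(2)s^2$.
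\end{proof}

We denote entropy by $\Ent$, mutual information by $\Inf$ and relative
entropy by $\KL$, all with natural logarithms. Besides the chain rule,
we use that $\sum_j\Inf(U;Y_j)\le\Inf(U;Y_1,Y_2,\dots)$ for
independent $Y_j$. We also use the Donsker--Varadhan inequality in the
following form. If $U$ takes finitely many values and $Y'$ is a copy
of $Y$ independent of $U$, then
\begin{equation}
\label{eq:dv}
\E\,g(U,Y)\le\Inf(U;Y)+\E\ln\E\big[e^{g(U,Y')}\mid U\big].
\end{equation}
This is the usual inequality $\E_Pg\le\KL(P\|Q)+\ln\E_Qe^g$, applied
to the law $P$ of $Y$ given $U$ and the law $Q$ of $Y$, and averaged
over $U$.

\section{A Transformation for Partition Functions}
\label{sec:glue}

An example shows what has to be repaired. Let $F$ force two Boolean
variables to be equal, so that $\ln Z=\ln2$. If we add a Gumbel vector
to each variable, the expected maximum is $1$. It is too large because
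the optimizer sees both random fields before it makes its only
decision. Suppose instead that the first variable is shared among many
copies, each with its own second variable. Then the fields of the
second variables average out, and the expected maximum per copy tends
to $\ln2$. Treating $n$ variables in this way takes a tree of depth
$n$. We will see that constant depth is enough if each variable
chooses its depth at random, independently in different branches.

\subsection{Gluing}

Fix $\beta\in(0,1)$ and integers $R\ge1$, $b\ge4$. Take the complete
$b$-ary tree of depth $R+1$, and let $\Lambda$ be its set of leaves.
For every node $v$ other than the root and every $i\in V$, draw a
\emph{label} consisting of
\begin{itemize}
\item a bit $a_{v,i}$, which is $1$ with probability $\beta$ if $v$ is
  an inner node and always $1$ if $v$ is a leaf, and
\item a Gumbel vector $\gamma_{v,i}$.
\end{itemize}
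All these choices are independent. For a leaf $\ell$ and $i\in V$, let
$\ell(i)=(v,i)$, where $v$ is the first node on the path from the root
to $\ell$ with $a_{v,i}=1$. The variables of the glued model are
$W=\{\ell(i)\mid\ell\in\Lambda,\ i\in V\}$. An assignment
$\sigma\in D^W$ gives each leaf the assignment $\sigma^\ell\in D^V$
with $\sigma^\ell_i=\sigma(\ell(i))$.

\begin{defi}
  The \emph{random gluing} of $F$ is the random model
  \[ F^*(\sigma)=\avg\Big(F(\sigma^\ell)+
  \sum_{i\in V}\gamma_{\ell(i)}(\sigma^\ell_i)\Big),
  \qquad\sigma\in D^W. \]
\end{defi}

In the language of stochastic programming, this is a sampled scenario
tree \cite{SN05} in which the stage of each decision is random.

\begin{thm}
\label{thm:glue}
  For all $d\ge2$ and $0<\delta\le1$ there are $\beta,R,b$ such that,
  for every $n$ and every model $F$ with $n$ variables and $d$ values,
  \[ \ln Z(F)\ \le\ \E\max F^*\ \le\ \ln Z(F)+\delta n. \]
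  Moreover, if $\sigma$ maximizes $F^*$ and $\ell$ is a uniformly
  random leaf, then the law $\nu$ of $\sigma^\ell$ satisfies
  $\KL(\nu\|\mu_F)\le\delta n$.
\end{thm}

We fix the parameters for the rest of this section. Let
$\eta=\delta/5$ and $\theta=(1+\ln d)\ln(d/\eta)/\eta$. Choose a power
$\beta$ of $1/2$, then $R$, and then $b\ge4$ such that
\begin{equation}
\label{eq:param}
\beta e^\theta(d/\eta)^2\le1,\qquad
(1-\beta)^R\ln d\le\eta,\qquad
R(2+\ln d)/\sqrt b\le\eta.
\end{equation}

\subsection{The Lower Bound}

This direction is the sequential argument of Hazan and Jaakkola
\cite{HJ12}.

\begin{lem}
\label{lem:lower}
$\E\max F^*\ge\ln Z(F)$.
\end{lem}
\begin{proof}
  Fix the bits. For a partial assignment $\pi$ of $V$, let $Z_\pi$ be
  the sum of $e^F$ over its extensions. We define $\sigma$ from the
  root downwards, and within a node in the order of $V$. Consider
  $(v,i)\in W$. The variables $(u,j)\in W$ for which $u$ is a proper
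  ancestor of $v$, or $u=v$ and $j<i$, already have values. These form
  a partial assignment $\pi$ of $V$ which is independent of
  $\gamma_{v,i}$. Let $\sigma(v,i)$ be a value $c$ which maximizes
  $\gamma_{v,i}(c)+\ln Z_{\pi,i\mapsto c}$, and let $\pi'$ be the
  extended assignment. By induction $Z_{\pi'}>0$, and
  Lemma~\ref{lem:gumbel}(1) gives
  \[ \E\big[\gamma_{v,i}(\sigma(v,i))+\ln Z_{\pi'}\big]=\E\ln Z_\pi. \]
  For each leaf $\ell$, these equations telescope over the variables
  $\ell(i)$, $i\in V$. The result is
  $\E[F(\sigma^\ell)+\sum_i\gamma_{\ell(i)}(\sigma^\ell_i)]=\ln Z(F)$.
\end{proof}

\subsection{The Upper Bound}

We show that whatever an assignment gains from the random fields, it
must pay for with entropy. The model $F$ plays no role here.

\begin{prop}
\label{prop:entropy}
  Let $\sigma\in D^W$ be any measurable function of the labels, let
  $\ell$ be an independent uniformly random leaf, and let
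  $X=\sigma^\ell$. Then
  \[ \E\sum_{i\in V}\gamma_{\ell(i)}(X_i)\le\Ent(X)+\delta n. \]
\end{prop}

The proof follows an observer who walks down to $\ell$ and tries to
predict $X$. It combines the martingale argument behind the pinning
lemma \cite{Mon08,RT12} with the use of mutual information to bound
selection bias \cite{RZ16}. The pinning lemma itself does not apply,
because $X$ depends on which variables are revealed.

Let $v_0,\dots,v_{R+1}$ be the path from the root to $\ell$. Write
$a_{r,i}$ and $\gamma_{r,i}$ for the label of $i$ at $v_r$. As $\ell$ is
independent of the labels, these variables are independent and have
the prescribed laws. Let $f_{r,i}$ be the indicator of
$\ell(i)=(v_r,i)$, that is, of $a_{r,i}=1$ and
$a_{1,i}=\dots=a_{r-1,i}=0$.

The observer goes through the pairs $(r,i)$ with $1\le r\le R$ in
lexicographic order. The observation $O_{r,i}$ consists of $a_{r,i}$
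and, if $f_{r,i}=1$, of $X_i$. The observer sees neither the Gumbel
vectors nor the names of the nodes. Let $U_{r,i}$ be the list of all
observations before $O_{r,i}$, and let $U_r=U_{r,1}$. Define the random
distributions
\[
p_{r,i}(c)=\Pr[X_i=c\mid U_r],\qquad
p'_{r,i}(c)=\Pr[X_i=c\mid U_{r,i}],
\]
and $\tilde p_{r,i}=(1-\eta)p_{r,i}+\eta/d$. Sums over $r,i$ range over
$1\le r\le R$ and $i\in V$.

\begin{lem}
\label{lem:A}
$\sum_{r,i}\E\big[-f_{r,i}\ln p'_{r,i}(X_i)\big]\le\Ent(X)$.
\end{lem}
\begin{proof}
  By the chain rule,
  \[ \Ent(X)\ge\sum_{r,i}\Inf(X;O_{r,i}\mid U_{r,i})
  \ge\sum_{r,i}\Inf(X_i;O_{r,i}\mid U_{r,i}). \]
  The last summand is the expected relative entropy of the law of
  $X_i$ given $(U_{r,i},O_{r,i})$ with respect to $p'_{r,i}$. If
  $f_{r,i}=1$, this law is a point mass, and the relative entropy is
  $-\ln p'_{r,i}(X_i)$. Otherwise the relative entropy is nonnegative.
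\end{proof}

Next we replace the current predictions by those made at the beginning
of the round.

\begin{lem}
\label{lem:B}
$\sum_{r,i}\E\big[f_{r,i}\ln\big(p'_{r,i}(X_i)/\tilde p_{r,i}(X_i)\big)\big]
\le3\eta n$.
\end{lem}
\begin{proof}
  Let $B_{r,i}$ be the event $\|p'_{r,i}-p_{r,i}\|_\infty>\eta/d$. It is
  determined by $U_{r,i}$. For fixed $i$, the conditional law of $X_i$
  given the observations so far is a martingale with values in the
  probability simplex. The differences $p'_{r,i}-p_{r,i}$,
  $1\le r\le R$, are its increments over disjoint time intervals. By
  orthogonality, $\sum_r\E\|p'_{r,i}-p_{r,i}\|_2^2\le1$. Hence
  \begin{equation}
  \label{eq:fewbad}
  \sum_{r,i}\Pr[B_{r,i}]\le n(d/\eta)^2.
  \end{equation}

  The events $B_{r,i}$ may be correlated with the bits $a_{r,i}$, but
  only through $X$. Indeed, $U_{r,i}$ is a function of $X$ and of the
  earlier bits, and the bits are independent. Therefore
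  \begin{equation}
  \label{eq:bits}
  \sum_{r,i}\Inf(U_{r,i};a_{r,i})\le
  \sum_{r,i}\Inf(X;a_{r,i}\mid\text{earlier bits})
  \le\Ent(X)\le n\ln d.
  \end{equation}
  Inequality \eqref{eq:dv} with $g=\theta a_{r,i}\mathbf 1_{B_{r,i}}$
  gives
  \[ \theta\Pr[a_{r,i}=1,\ B_{r,i}]\le
  \Inf(U_{r,i};a_{r,i})+\beta e^\theta\Pr[B_{r,i}]. \]
  Summing and using \eqref{eq:fewbad}, \eqref{eq:bits} and
  \eqref{eq:param}, we obtain
  \[ \sum_{r,i}\Pr[a_{r,i}=1,\ B_{r,i}]\le\frac{n(1+\ln d)}{\theta}
  =\frac{\eta n}{\ln(d/\eta)}. \]
  The logarithm in the statement never exceeds $\ln(d/\eta)$, and
  $f_{r,i}\le a_{r,i}$. So the events $B_{r,i}$ contribute at most
  $\eta n$. Outside $B_{r,i}$ we have
  $p'_{r,i}\le p_{r,i}+\eta/d\le\tilde p_{r,i}/(1-\eta)$, and the
  logarithm is at most $2\eta$. As $\sum_{r,i}f_{r,i}\le n$, this case
  contributes at most $2\eta n$.
\end{proof}

Put $m_{r,i}=\max_c(\gamma_{r,i}(c)+\ln\tilde p_{r,i}(c))$. If the
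label at $v_r$ were independent of $U_r$, then $f_{r,i}m_{r,i}$ would
have mean zero. The branching of the tree makes this almost true.

\begin{lem}
\label{lem:C}
$\sum_{r,i}\E[f_{r,i}m_{r,i}]\le\eta n$.
\end{lem}
\begin{proof}
  Fix $r$. Let $Y^j_i$ be the label of $i$ at the $j$-th child of
  $v_{r-1}$, and let $v_r$ be the $J$-th child. The list $U_r$ consists
  of the bits at $v_1,\dots,v_{r-1}$, which we call $\mathbf a$, and of
  the values of $\sigma$ at the variables located at these nodes. So
  it is determined by the labels of the tree and by $v_{r-1}$. It
  follows that $J$ is uniform and independent of
  $(U_r,(Y^j_i)_{j,i})$.

  The $Y^j_i$ are independent of each other and of $\mathbf a$. Given
  $\mathbf a$, the list $U_r$ takes at most $d^n$ values. Thus
  \[ \sum_{j,i}\Inf(U_r;Y^j_i)\le\Inf\big(U_r;(Y^j_i)_{j,i}\big)
  \le\Ent(U_r\mid\mathbf a)\le n\ln d. \]
  Since $\Inf(U_r;Y^J_i)\le\Inf(U_r;Y^J_i,J)=\frac1b\sum_j\Inf(U_r;Y^j_i)$,
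  we conclude that
  \begin{equation}
  \label{eq:branch}
  \sum_i\Inf(U_r;Y^J_i)\le\frac{n\ln d}{b}.
  \end{equation}

  Let $s=1/\sqrt b\le1/2$. The quantity $g=sf_{r,i}m_{r,i}$ is a
  function of $U_r$ and $Y^J_i=(a_{r,i},\gamma_{r,i})$. Replace $Y^J_i$
  by an independent copy. Then, given $U_r$ and the bit, $g$ is either
  zero or $s$ times a Gumbel variable, by Lemma~\ref{lem:gumbel}(1).
  So \eqref{eq:dv} and Lemma~\ref{lem:gumbel}(3) give
  $s\,\E[f_{r,i}m_{r,i}]\le\Inf(U_r;Y^J_i)+2s^2$. By \eqref{eq:branch},
  \[ \sum_i\E[f_{r,i}m_{r,i}]\le n(\ln d+2)/\sqrt b. \]
  Now sum over $r$ and use \eqref{eq:param}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
  By definition, $\gamma_{r,i}(X_i)\le m_{r,i}-\ln\tilde p_{r,i}(X_i)$.
  Adding Lemmas~\ref{lem:A}, \ref{lem:B} and~\ref{lem:C} therefore gives
  \[ \sum_{r,i}\E[f_{r,i}\gamma_{r,i}(X_i)]\le\Ent(X)+4\eta n. \]
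  The variables located at the leaf remain. For each $i$,
  \[ \E[f_{R+1,i}\,\gamma_{R+1,i}(X_i)]\le
  \E\big[f_{R+1,i}\max_c\gamma_{R+1,i}(c)\big]
  =(1-\beta)^R\ln d\le\eta. \]
  The total is at most $\Ent(X)+5\eta n=\Ent(X)+\delta n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
  Giving every copy the same assignment shows that $\max F^*>-\infty$.
  Apply Proposition~\ref{prop:entropy} to a maximizer $\sigma$. With
  Lemma~\ref{lem:lower} we get
  \[ \ln Z(F)\le\E\max F^*\le\E F(X)+\Ent(X)+\delta n
  =\ln Z(F)-\KL(\nu\|\mu_F)+\delta n. \]
  Both claims follow.
\end{proof}

\subsection{From Relaxations to Algorithms}

A constant number of independent gluings is enough to estimate the
expectation in Theorem~\ref{thm:glue}. Indeed, without the Gumbel
terms the maximum of $F^*$ is $\max F$. So
\begin{equation}
\label{eq:var}
|\max F^*-\max F|\le\avg\sum_i\|\gamma_{\ell(i)}\|_\infty,
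\end{equation}
and $\max F^*$ has variance $O(n^2)$ for fixed $d$.

\begin{rem}
\label{rem:precision}
  In algorithms we replace each Gumbel variable by a variable with
  finitely many rational values and dyadic probabilities, coupled to
  it within $L^2$-distance $\delta$. This changes $\E\max F^*$ by at
  most $d\delta n$, and it changes the mean of a fixed Lipschitz
  function of a Gumbel vector by $O(\delta)$. As $\delta$ is
  arbitrary, we do not mention this again.
\end{rem}

\begin{prop}
\label{prop:relax}
  Fix $D$ and a Lipschitz function $\phi:\R^D\to[0,\infty)$. Let
  $\bar\phi$ be its mean at a Gumbel vector. Consider a class of models
  for which, for all fixed $\beta,R,b$, a number $\Phi$ with
  \[ \max F^*\le\Phi\le\max F^*+\avg\sum_i\phi(\gamma_{\ell(i)}) \]
  can be computed in polynomial time from the input and the labels, up
  to any fixed multiple of $n$. Then $Z(F)$ has a $c^n$-approximation on
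  this class for every $c>e^{\bar\phi/2}$.
\end{prop}
\begin{proof}
  Theorem~\ref{thm:glue} gives
  $\ln Z(F)\le\E\Phi\le\ln Z(F)+(\bar\phi+\delta)n$. By \eqref{eq:var}
  and the hypothesis, $\Phi$ has variance $O(n^2)$. By Chebyshev's
  inequality, the mean of $O(\delta^{-2})$ independent samples is within
  $\delta n$ of $\E\Phi$ with probability at least $3/4$. Subtracting
  $\bar\phi n/2$ gives $\ln Z(F)$ up to $(\bar\phi/2+O(\delta))n$.
\end{proof}

\section{Complexity of Approximating the Interlace Polynomial}

We first give the algorithms and then show that they cannot be
improved. The points $x,y$ and $\lambda$ are fixed rational numbers.

\subsection{Relaxing the glued model}

For independent sets we use the standard linear program, whose
analysis for graphs goes back to Nemhauser and Trotter \cite{NT75}.

\begin{prop}
\label{prop:algI}
  Let $k\ge2$ and $\lambda>0$. On $k$-hypergraphs, $I(H;\lambda)$ has a
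  $c^n$-approximation for every $c>(1+\lambda)^{(k-1)/(2k)}$.
\end{prop}
\begin{proof}
  Let $F(A)=|A|\ln\lambda$ if $A$ is independent, and $F(A)=-\infty$
  otherwise. For $\omega\in W$ put
  $L_\omega=\ln\lambda+\gamma_\omega(1)-\gamma_\omega(0)$. Let $\Phi$ be
  the maximum of
  \[ \avg\sum_i\big(\gamma_{\ell(i)}(0)+L_{\ell(i)}\sigma^\ell_i\big) \]
  over all $\sigma\in[0,1]^W$ with $\sum_{i\in e}(1-\sigma^\ell_i)\ge1$
  for every edge $e$ and every leaf $\ell$. The maximum over the
  integral points of this linear program is $\max F^*$.

  Round $\sigma(\omega)$ to $1$ if $\sigma(\omega)>1-1/k$ and
  $L_\omega>0$, and to $0$ otherwise. The result is feasible, and
  $L_\omega\sigma(\omega)$ drops by at most $(1-1/k)(L_\omega)_+$. By
  Lemma~\ref{lem:gumbel}(2), Proposition~\ref{prop:relax} applies with
  $\bar\phi=(1-1/k)\ln(1+\lambda)$.
\end{proof}

For $x>1$, the relaxation chooses rows and columns separately. Define
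\[ N(A,A')=\tfrac12(|A|+|A'|)-\rk M[A',A], \]
so that $N(A,A)=\nul(A)$. The next lemma is standard linear algebra.

\begin{lem}
\label{lem:N}
  $N$ is supermodular as a function of the pair $(A,V\setminus A')$.
  Adding or removing one element of $A$, or of $A'$, changes $N$ by
  $\pm\frac12$.
\end{lem}
\begin{proof}
  Let $S(A,A')$ be the space of vectors $z\in\F_2^V$ with support in $A$
  such that $Mz$ vanishes on $A'$. Then
  $N(A,A')=\dim S(A,A')+\frac12(|A'|-|A|)$. The intersection of
  $S(A,A')$ and $S(B,B')$ is $S(A\cap B,A'\cup B')$, and their sum lies
  in $S(A\cup B,A'\cap B')$. The dimension formula gives the first
  claim. The second holds because one more row or column raises the
  rank by $0$ or $1$.
\end{proof}

\begin{prop}
\label{prop:algq}
  Let $1<x<y$. Then $q(G;x,y)$ has a $c^n$-approximation for every
  $c>\rho(x,y)^{1/4}$.
\end{prop}
\begin{proof}
  Put $\tau=\ln t>0$. By \eqref{eq:wt}, $q(G;x,y)=Z(F)$ for
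  $F(A)=|A|\ln w+\tau\nul(A)$. For $\omega\in W$ let
  $L_\omega=\ln w+\gamma_\omega(1)-\gamma_\omega(0)$. Let $\Phi$ be the
  maximum over $\sigma,\pi\in\{0,1\}^W$ of
  \begin{equation}
  \label{eq:double}
  \avg\Big(\tau N(\sigma^\ell,\pi^\ell)+\sum_i\Big(\gamma_{\ell(i)}(0)
  +L_{\ell(i)}\frac{\sigma^\ell_i+\pi^\ell_i}{2}\Big)\Big).
  \end{equation}
  For $\sigma=\pi$ this is $F^*(\sigma)$, so $\Phi\ge\max F^*$. By
  Lemma~\ref{lem:N}, \eqref{eq:double} is supermodular in
  $(\sigma,1-\pi)$. After replacing $\tau$ and $\ln w$ by close rational
  numbers, we can compute $\Phi$ in polynomial time by submodular
  function minimization \cite{GLS81}.

  Take a maximizer and go through the variables $\omega$ with
  $\sigma(\omega)\ne\pi(\omega)$. Set both values to $1$ if
  $L_\omega>0$, and to $0$ otherwise. In each copy containing $\omega$,
  the term $\tau N$ drops by at most $\tau/2$, while the linear term
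  grows by $|L_\omega|/2$. At the end we have $\sigma=\pi$. So
  Proposition~\ref{prop:relax} applies with
  \[ \phi=\tfrac12(\tau-|L|)_+
  =\tfrac12\big((L+\tau)_++(L-\tau)_+-2L_+\big), \]
  where $L=\ln w+\gamma(1)-\gamma(0)$. By Lemma~\ref{lem:gumbel}(2) and
  \eqref{eq:wt},
  \[ \bar\phi=\tfrac12\big(\ln(1+wt)+\ln(1+w/t)-2\ln(1+w)\big)
  =\tfrac12\ln\rho(x,y). \qedhere \]
\end{proof}

\subsection{Identifying hard instances}

Khot and Regev derived the following theorem from the Unique Games
Conjecture. Their vertex weights can be removed by duplicating
vertices.

\begin{thm}[\cite{KR08,Ope26}]
\label{thm:KR}
  For every $k\ge2$ and every sufficiently small $\eps>0$, it is
  \NP-hard to distinguish $n$-vertex $k$-hypergraphs with
  $\alpha(H)\ge(1-1/k-\eps)n$ from those with $\alpha(H)\le\eps n$. For
  $k=2$ this holds for loopless graphs.
\end{thm}

A bounded error polynomial time algorithm for this problem would give
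$\NP\subseteq\mathsf{BPP}$, and hence $\RP=\NP$. The lower bound for
independent sets is now immediate.

\begin{prop}
\label{prop:hardI}
  Let $k\ge2$, $\lambda>0$ and $c<(1+\lambda)^{(k-1)/(2k)}$. Unless
  $\RP=\NP$, there is no $c^n$-approximation for $I(H;\lambda)$ on
  $k$-hypergraphs.
\end{prop}
\begin{proof}
  In the first case of Theorem~\ref{thm:KR},
  $I(H;\lambda)\ge(1+\lambda)^{(1-1/k-\eps)n}$. In the second case,
  $I(H;\lambda)\le(e(1+\lambda)/\eps)^{\eps n}$. For small $\eps$, the
  ratio of these bounds exceeds $c^{2n}$ by an exponential factor.
\end{proof}

\subsection{Reducing to the other points}

For $x>1$, dense subgraphs of low rank also make large contributions,
and Theorem~\ref{thm:KR} says nothing about them. The cloning of
\cite{BH08} preserves ranks, so it cannot remove such subgraphs. We
clone and then delete edges at random.

Let $H$ be a loopless graph with $n$ vertices. Replace each vertex $v$
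by a set $C_v$ of $K$ clones. For each edge $uv$ of $H$, join each
vertex of $C_u$ to each vertex of $C_v$ independently with probability
$1/2$. Add no other edges, and call the resulting graph $H_K$.

\begin{lem}
\label{lem:moment}
  For every integer $m\ge1$ and every vertex set $A$ of $H_K$,
  \[ \E\,2^{m\nul(A)}\le2^{mK\alpha(H)+3m^2n}. \]
\end{lem}
\begin{proof}
  The adjacency matrix $M_A$ of $H_K[A]$ is uniformly distributed in a
  vector space $\mathcal M$ over $\F_2$. The left hand side equals
  $\sum_Y\Pr[M_AY=0]$, where $Y$ ranges over $\F_2^{A\times m}$.

  Fix $Y$. Let $k_v=|A\cap C_v|$, and let $r_v$ be the rank of the rows
  of $Y$ indexed by $A\cap C_v$. Let $s_v$ be the maximum of $r_u$ over
  the neighbors $u$ of $v$, or $0$ if there are none. Suppose that $u$
  attains this maximum. Take column vectors $z$ and $z'$ with supports
  in $A\cap C_v$ and $A\cap C_u$, respectively, such that $z^TY=0$. Then
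  $zz'^T+z'z^T\in\mathcal M$, and
  \[ (zz'^T+z'z^T)Y=z\,(z'^TY). \]
  These products span a space of dimension $(k_v-r_v)s_v$, and they
  vanish outside the rows $A\cap C_v$. The spaces belonging to
  different $v$ are therefore independent. So the linear map
  $M_A\mapsto M_AY$ has rank at least $\sum_v(k_v-r_v)s_v$, and
  \[ \Pr[M_AY=0]\le2^{-\sum_v(k_v-r_v)s_v}. \]

  At most $2^{\sum_v(k_v+m)r_v}$ matrices $Y$ have given ranks $(r_v)$.
  As $r_v,s_v\le m$, they contribute at most
  $2^{\sum_vk_v(r_v-s_v)+2m^2n}$ in total. The vertices with $r_v>s_v$
  form an independent set of $H$, so
  $\sum_vk_v(r_v-s_v)\le mK\alpha(H)$. Finally, there are at most
  $(m+1)^n\le2^{m^2n}$ choices for $(r_v)$.
\end{proof}

\begin{prop}
\label{prop:hardq}
  Let $1<x<y$ and $c<\rho(x,y)^{1/4}$. Unless $\RP=\NP$, there is no
  $c^n$-approximation for $q(G;x,y)$, even on loopless graphs.
\end{prop}
\begin{proof}
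  Let $H$ be an instance of Theorem~\ref{thm:KR} with $k=2$. Put
  $m=\lceil\log_2t\rceil$ and $K=\lceil1/\eps\rceil$. The graph $G=H_K$
  has $n'=Kn$ vertices.

  Suppose that $\alpha(H)\ge(1/2-\eps)n$. Then $G$ has an independent
  set $S$ with $|S|\ge(1/2-\eps)n'$. The nonzero entries of $M[A,A]$ are
  covered by the rows and the columns indexed by $A\setminus S$. Hence
  $\nul(A)\ge|A\cap S|-|A\setminus S|$. By \eqref{eq:wt}, and as
  $1\le1+w/t\le1+wt=y$,
  \[ q(G;x,y)\ge(1+wt)^{|S|}(1+w/t)^{n'-|S|}
  \ge x^{n'}\rho(x,y)^{n'/2}\,y^{-\eps n'}. \]

  Suppose that $\alpha(H)\le\eps n$. Since $t\le2^m$ and
  $n\le\eps n'$, Lemma~\ref{lem:moment} gives
  \[ \E\,q(G;x,y)\le\sum_Aw^{|A|}\,2^{4m^2\eps n'}
  =x^{n'}2^{4m^2\eps n'}. \]
  With probability at least $0.99$, the value $q(G;x,y)$ is at most
  $100$ times this bound.

  We have $c^2<\rho(x,y)^{1/2}$. So for small $\eps$ and large $n$, the
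  bounds in the two cases differ by exponentially more than a factor
  $c^{2n'}$. An approximation within $c^{n'}$ then distinguishes the
  cases with error probability at most $0.26$.
\end{proof}

\subsection{Summing up}

Propositions~\ref{prop:algI} and~\ref{prop:hardI} give

\begin{thm}
\label{thm:I}
  For $k\ge2$ and rational $\lambda>0$, the approximation threshold of
  $I(H;\lambda)$ on $k$-hypergraphs is $(1+\lambda)^{(k-1)/(2k)}$. \qed
\end{thm}

\begin{thm}
\label{thm:q}
  For all rational $1\le x<y$, the approximation threshold of the
  interlace polynomial $q(G;x,y)$ is
  \[ \Big(1+\frac{(y-x)^2}{x^2(y-1)}\Big)^{1/4}. \]
  It is the same for loopless graphs as for all graphs.
\end{thm}
\begin{proof}
  For $x>1$, combine Propositions~\ref{prop:algq}
  and~\ref{prop:hardq}. For $x=1$, use Theorem~\ref{thm:I} with $k=2$
  and $\lambda=y-1$, and note that $\rho(1,y)=y$.
\end{proof}

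\begin{cor}
  The approximation threshold is
  \begin{enumerate}
  \item $2^{1/4}$ for the number of independent sets of a graph,
  \item $\big(\frac{y^2}{4(y-1)}\big)^{1/4}$ for the vertex-nullity
    polynomial at rational $y>2$,
  \item $\big(1+\frac{(2-x)^2}{x^2}\big)^{1/4}$ for the vertex-rank
    polynomial at rational $1\le x<2$. \qed
  \end{enumerate}
\end{cor}

\begin{rem}
  The threshold tends to $1$ as $(x,y)$ approaches a point with
  $x=y>1$, where $q(G;x,x)=x^n$. In loopless graphs all ranks are even,
  so $q(G;x,y)=q(G;2-x,y)$. For these graphs Theorem~\ref{thm:q} thus
  settles the whole cone $y>1+|x-1|$. We make no claim about the rest of
  the plane.
\end{rem}

\section{Approximability of General Spin Systems}

Let $\mathcal C$ be a finite set of functions $f:D^{k_f}\to\Q$, and let
$k$ be the largest arity. An \emph{instance} of $\mathcal C$ is a model
\[ F(\sigma)=\sum_{j=1}^mf_j(\sigma_{S_j})+\sum_{i\in V}h_i(\sigma_i). \]
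Here $f_j\in\mathcal C$, the $S_j$ are tuples of variables, and the
\emph{fields} $h_i:D\to\Q$ are part of the input. Constraints may be
repeated. We assume that every variable occurs in a constraint, as the
other variables can be handled exactly. Thus $n\le km$. The Ising and
Potts models with external fields are examples.

Let $a_{\max}(\mathcal C)$ be the infimum of all $a$ such that some
randomized polynomial time algorithm estimates $\max F$ within $\pm am$
with probability at least $3/4$. Define $a_Z(\mathcal C)$ in the same
way for $\ln Z(F)$.

\begin{thm}
\label{thm:equiv}
  $a_Z(\mathcal C)=a_{\max}(\mathcal C)$ for every $\mathcal C$.
\end{thm}
\begin{proof}
  For a positive integer $K$, the model $KF$ is an instance with $Km$
  constraints, and
  \[ 0\le\tfrac1K\ln Z(KF)-\max F\le\tfrac{km\ln d}{K}. \]
  Taking $K$ large gives $a_{\max}\le a_Z$.

  Conversely, let $a>a_{\max}$ and $\delta>0$. The model $|\Lambda|F^*$
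  is again an instance of $\mathcal C$, because the Gumbel terms are
  fields. It has $|\Lambda|m$ constraints. So we can estimate
  $\max F^*$ within $am$, and by taking medians we can make the failure
  probability any small constant. Average the estimates for
  $O(\delta^{-2})$ independent gluings. By Theorem~\ref{thm:glue},
  \eqref{eq:var} and Chebyshev's inequality, the result is within
  $am+O(\delta n)=(a+O(\delta))m$ of $\ln Z(F)$ with probability at least
  $3/4$.
\end{proof}

To identify the common value, we recall the \emph{basic semidefinite
  program} of \cite{Rag08}. For every constraint it has a distribution
$\pi_j$ on the assignments to the variables of $S_j$. It also has a
positive semidefinite matrix $T$ indexed by $\{0\}\cup(V\times D)$ with
$T_{0,0}=1$. For $i,i'$ in $S_j$ it requires
\[ T_{0,(i,c)}=\pi_j(\sigma_i=c),\qquad
T_{(i,c),(i',c')}=\pi_j(\sigma_i=c,\ \sigma_{i'}=c'). \]
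Its value $\sdp(F)$ is the maximum of
$\sum_j\E_{\pi_j}f_j+\sum_{i,c}T_{0,(i,c)}h_i(c)$, and can be computed
to any fixed additive accuracy in polynomial time. Clearly
$\sdp(F)\ge\max F$. The \emph{integrality gap} is
\[ g(\mathcal C)=\sup_F\frac{\sdp(F)-\max F}{m}. \]
It is at most $\max_{f\in\mathcal C}(\max f-\min f)$, as one sees by
maximizing the fields alone.

We use Raghavendra's theorem in the following form. Weights on the
constraints have been replaced by repetitions.

\begin{thm}[\cite{Rag08,Ope26}]
\label{thm:rag}
  Let $\mathcal C'$ be a finite set of functions. Suppose that some
  instance of $\mathcal C'$ with $m$ constraints and no fields has
  semidefinite value $cm$ and maximum $sm<cm$. Let
  $0<\eps<(c-s)/2$. Given an instance of $\mathcal C'$ with $m'$
  constraints and no fields, it is \NP-hard to distinguish whether its
  maximum is at least $(c-\eps)m'$ or at most $(s+\eps)m'$.
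\end{thm}

\begin{thm}
\label{thm:sdp}
  For every $\mathcal C$ and every $a>g(\mathcal C)/2$, the partition
  function of an instance with $m$ constraints can be approximated
  within a factor $e^{am}$ in randomized polynomial time. For
  $a<g(\mathcal C)/2$ this is impossible unless $\RP=\NP$.
\end{thm}
\begin{proof}
  The number $\sdp(F)-g(\mathcal C)m/2$ is within $g(\mathcal C)m/2$ of
  $\max F$. So $a_{\max}\le g(\mathcal C)/2$.

  For the converse, fix an instance $F$ with $\sdp(F)=cm$ and
  $\max F=sm<cm$. Add each field $h_i$ to one constraint that contains
  $i$. This changes neither value, and it makes $F$ an instance without
  fields of a new finite set $\mathcal C'$. Every instance of
  $\mathcal C'$ is an instance of $\mathcal C$, with fields, that has the
  same number of constraints. Unless $\RP=\NP$, Theorem~\ref{thm:rag}
  gives $a_{\max}\ge(c-s)/2$. Taking the supremum over $F$, we obtain
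  $a_{\max}\ge g(\mathcal C)/2$. Both claims now follow from
  Theorem~\ref{thm:equiv}.
\end{proof}

Thus one algorithm is optimal for all these models: glue at random,
solve the basic semidefinite program, average, and subtract half the
gap.

\end{document}
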